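# Sharp rates in the quenched central limit theorem for one-dimensional random walk in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate of convergence in the quenched central limit theorem for the position of a one-dimensional random walk in an i.i.d. environment with parameter $\kappa>2$. The almost sure exponent is $\min(\frac14,\frac12-\frac1\kappa)$. This improves the exponent $\frac14-\frac1{2\kappa}$ of Ahn and Peterson, and no centering or scaling gives a better one. For $\kappa>4$ we find the exact almost sure order, including the constant. We also find the limit laws of the rescaled error and prove a conjecture of Ahn and Peterson on hitting times.

## 1. Introduction

### Setting

Let $(\omega_x)_{x\in\mathbb Z}$ be i.i.d. and non-constant, with values in $(0,1]$ and law $P$. Under the quenched law $P_\omega$, the walk $X_n$ starts at $0$ and steps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. Put $\rho_x=(1-\omega_x)/\omega_x$ and $r_p=E\rho_0^p$. Let $\Pi_{i,j}=\rho_i\cdots\rho_j$, with empty products equal to $1$. We assume throughout that
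$$\kappa:=\sup\{p>0:r_p<1\}\in(2,\infty],\qquad\text{and we put}\qquad \theta=\frac12-\frac1\kappa .$$

Let $T_k$ be the hitting time of $k$, and let $m_k,s_k^2,\gamma_k$ be its quenched mean, variance and third cumulant. Define
$$v=\frac{1-r_1}{1+r_1},\quad \sigma^2=\frac{4(1+r_1)(r_1+r_2)}{(1-r_1)^2(1-r_2)},\quad \beta^2=\frac{4(1+r_1)(r_2-r_1^2)}{(1-r_1)^3(1-r_2)},\quad A=\frac{\beta v^{1/4}}{\sqrt\sigma}.$$
Then $Em_k=k/v$ and $Es_k^2=\sigma^2k$ [AP1, §2]. Write
$$S_k=m_k-k/v,\qquad t=nv,\qquad N=\lfloor t\rfloor,\qquad b_n=t-vS_N,\qquad h_n=v\sigma\sqrt t .$$

Let $\Phi$ and $\phi$ be the standard normal distribution function and density. The quenched central limit theorem [Go, Pe] says that
$$D_n:=\sup_x|P_\omega(X_n\le b_n+xh_n)-\Phi(x)|\to0\qquad P\text{-a.s.}$$
We also study the error of the best possible normal approximation,
$$d_n:=\inf_{b\in\mathbb R,\,h>0}\ \sup_x|P_\omega(X_n\le b+xh)-\Phi(x)|\le D_n .$$
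Lower bounds on $d_n$ apply to every environment-dependent centering and scaling. For hitting times, put
$$\bar F_n(x)=P_\omega(T_n\le m_n+xs_n),\qquad F_n(x)=P_\omega(T_n\le m_n+x\sigma\sqrt n).$$

Some statements use Kesten's condition:

**(K)** $\kappa<\infty$, $r_\kappa=1$, $E\rho_0^\kappa\log^+\rho_0<\infty$, and the law of $\log\rho_0$ given $\rho_0>0$ is non-arithmetic.

### Previous results

Ahn and Peterson [AP1, Theorem 1.5] proved that $D_n=o(n^{-\theta/2+\varepsilon})$ a.s. for every $\varepsilon>0$. They asked whether this is optimal, and whether another normalization, such as $E_\omega X_n$ and $\operatorname{Var}_\omega X_n$, does better. To my knowledge theirs is the best almost sure bound known. For $\bar F_n$ and $F_n$ they obtained the exponents $\min(\frac12,3\theta)$ and $\min(\frac12,2\theta)$.

In [AP2] they proved, under Kesten-type conditions, that the exponent for $\bar F_n$ is optimal. They conjectured that for $\kappa<3$ the variable $n^{3\theta}\|\bar F_n-\Phi\|_\infty$ has a nondegenerate limit law on $(0,\infty)$ (Conjecture 1.7). They left the rate for $X_n$ open. Rates for the annealed theorem, which is a different problem, are in [GP].

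### New results

**Theorem 1 (almost sure rates).** Almost surely,
$$\limsup_{n\to\infty}\frac{\log D_n}{\log n}=\limsup_{n\to\infty}\frac{\log d_n}{\log n}=-\min\Big(\frac14,\ \frac12-\frac1\kappa\Big).$$
More precisely, the following hold almost surely.

(a) If $2<p<4$ and $r_p<1$, then $n^{1/2-1/p}D_n\to0$.

(b) If $p>2$ and $r_p\ge1$, then $\limsup n^{1/2-1/p}d_n=\infty$.

(c) If $r_4<1$, then
$$\limsup_{n\to\infty}\frac{n^{1/4}D_n}{(\log n)^{1/2}(\log\log n)^{1/4}}=\frac{(2v)^{1/4}\beta^{3/2}}{\sqrt{2\pi}\,\sigma},\qquad \limsup_{n\to\infty}\frac{n^{1/4}d_n}{(\log n)^{1/2}}=Ac_*,$$
where $c_*=\max_{u>0}\dfrac{\sqrt u}{2\sqrt\pi\,(1+e^{u^2/2})}\approx0.107$.

Thus the exponent of [AP1] is improved for every finite $\kappa$, and doubled for $\kappa\le4$.

To state the limit laws, put
$$\|f\|_\phi=\sup_x\phi(x)|f(x)|,\qquad [f]_\phi=\inf_{a,b\in\mathbb R}\|f(x)-a-bx\|_\phi .$$
Let $W$ be a two-sided standard Brownian motion, and let $\xi\sim\mathcal N(0,\beta^2/\sigma^2)$ be independent of $W$.

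Under (K), the variable $R=\sum_{j\ge1}\Pi_{1,j}$ satisfies
$$P(R>x)\sim C_0x^{-\kappa}\quad\text{with }C_0\in(0,\infty) \tag{1}$$
by the Kesten–Goldie theorem [Ke, Gi]. Put $c_0=E[(1+R)^\kappa-R^\kappa]\in(0,\infty)$ and $c_1=2^\kappa C_0c_0$. Let $\{\zeta_i\}$ be a Poisson process on $(0,\infty)$ with mean number $c_1x^{-\kappa}$ of points above $x$. Define
$$Y_2=\lim_{\varepsilon\downarrow0}\Big(\sum_{\zeta_i>\varepsilon}\zeta_i^2-E\sum_{\zeta_i>\varepsilon}\zeta_i^2\Big)\quad(\kappa<4),\qquad Y_3=2\sum_i\zeta_i^3\quad(\kappa<3).$$
These are stable variables of indices $\kappa/2$ and $\kappa/3$. We write $\Rightarrow$ for convergence in law under $P$.

**Theorem 2 (limit laws for the position).**

(a) If $\kappa>8/3$, then $n^{1/4}D_n\Rightarrow A\|W(\cdot+\xi)\|_\phi$. If $\kappa>12/5$, then $n^{1/4}d_n\Rightarrow A[W]_\phi$.

(b) Assume (K). If $\kappa<8/3$, then $(nv)^{2\theta}D_n\Rightarrow |Y_2|/(\sigma^2\sqrt{8\pi e})$. If $\kappa<12/5$, then $(nv)^{3\theta}d_n\Rightarrow [x^2]_\phi\,Y_3/(6\sigma^3)$.

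(c) Assume (K). If $\kappa=8/3$, then $n^{1/4}D_n$ is tight in $(0,\infty)$. If $\kappa=12/5$, then so is $n^{1/4}d_n$.

All the limits in (a) and (b) are a.s. positive and finite.

**Theorem 3 (hitting times).** Assume (K). If $\kappa<4$, then
$$n^{-2/\kappa}(s_n^2-\sigma^2n)\Rightarrow Y_2,\qquad n^{2\theta}\|F_n-\Phi\|_\infty\Rightarrow\frac{|Y_2|}{\sigma^2\sqrt{8\pi e}} .$$
If $\kappa<3$, then
$$n^{-3/\kappa}\gamma_n\Rightarrow Y_3,\qquad n^{3\theta}\|\bar F_n-\Phi\|_\infty\Rightarrow\frac{Y_3}{6\sqrt{2\pi}\,\sigma^3}.$$

Under (K), Theorem 3 proves [AP2, Conjecture 1.7] and the stable limit predicted in [AP1, Remark 3.5].

Theorem 2(b) also corrects a statement in the arXiv version of [AP1, Theorem 1.5], namely that $D_n=o_P(n^{-\min(1/4,3\theta)+\varepsilon})$. Under (K) this fails for $\kappa<8/3$. The proof there uses $s_k^2\sim\sigma^2k$ at a step that requires a rate. The stated bound does hold if $h_n$ is replaced by $vs_N$ (Remark 7).

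## 2. Preliminaries

Throughout, $\varepsilon>0$ is arbitrarily small, and constants in almost sure $O(\cdot)$ bounds may depend on $\omega$.

Let $\tau_j$ be the crossing time from $j$ to $j+1$, and let $\mu_j=E_\omega\tau_j$. Under $P_\omega$, the sum $T_k=\sum_{0\le j<k}\tau_j$ has independent terms. Also $\mu_j=1+\rho_j(1+\mu_{j-1})$. Put $X_n^*=\max_{i\le n}X_i$ and
$$\eta_k=\frac{s_k^2}{\sigma^2k}-1,\qquad \lambda_k=\frac{\gamma_k}{s_k^3},\qquad \alpha=\min(\tfrac14,\theta),\qquad \chi=\min(\tfrac12,4\theta).$$

We use Lemma 2.1, Proposition 3.3 and Lemma 5.1 of [AP1]. They state, respectively, that
$$E\big[(E_\omega\tau_0^i)^{p/i}\big]<\infty\qquad(i\in\mathbb N,\ 0<p<\kappa),\tag{2}$$
$$\eta_k=O(k^{-\min(1/2,2\theta)+\varepsilon})\quad\text{a.s.},\tag{3}$$
$$P_\omega(X_n^*-X_n\ge C\log n)\le n^{-1/2}\quad\text{for some }C\text{ and all large }n,\text{ a.s.}\tag{4}$$
Apply the ergodic theorem to $(E_\omega\tau_j^i)^q$ with $q\le1$ and $q<\kappa/i$, and use the subadditivity of $x^q$. This gives, almost surely,
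$$\sum_{0\le j<k}E_\omega\tau_j^i=O(k^{\max(1,i/\kappa)+\varepsilon}),\qquad\text{so}\qquad\lambda_k=O(k^{-\min(1/2,3\theta)+\varepsilon}).\tag{5}$$

As in [AP1], summing the recursion for $\mu_j$ gives
$$(1-r_1)S_k=\sum_{0\le j<k}(\rho_j-r_1)(1+\mu_{j-1})+r_1(\mu_{-1}-\mu_{k-1}).$$
The sum is a martingale, and $E(1+\mu_0)^2=4(1+r_1)/((1-r_1)(1-r_2))$. Hence $ES_k^2\sim\beta^2k$. By Doob's inequality and stationarity,
$$E\max_{0\le j\le k}|S_{i+j}-S_i|^2\le Ck .\tag{6}$$

Berkes, Liu and Wu [BLW, Theorem 2.1 and Example 2.2] prove the following. Let $p>2$, and let a stationary sequence be generated by i.i.d. random maps $G$ with $G(0)\in L^p$ and $\|G(x)-G(y)\|_p\le c|x-y|$ for some $c<1$. Then its centered partial sums can be coupled to a Brownian motion with a.s. error $o(k^{1/p})$.

We apply this to $G(x)=1+\rho(1+x)$. If $p>2$ and $r_p<1$, then on an extended probability space there is a standard Brownian motion $B$ with
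$$S_k=\beta B(k)+o(k^{1/p})\quad\text{a.s.}\tag{7}$$
In particular, $S$ satisfies Donsker's theorem and the law of the iterated logarithm.

Finally, we use the Csörgő–Révész theorem [CR]. If $0<a(T)\le T$, and both $a(T)$ and $T/a(T)$ are eventually nondecreasing, then almost surely
$$\sup_{\substack{0\le u,u'\le2T\\|u-u'|\le a(T)}}|B(u)-B(u')|\le(1+o(1))\sqrt{2a(T)\Big(\log\frac T{a(T)}+\log\log T\Big)}.\tag{8}$$
When $a(T)=T^{1/2+o(1)}$, the right side is $(1+o(1))\sqrt{a(T)\log T}$.

## 3. An expansion of the error

**Lemma 4.** Almost surely,
$$\sup_x\Big|\bar F_k(x)-\Phi(x)-\frac{\lambda_k}6(1-x^2)\phi(x)\Big|=O(k^{-\chi+\varepsilon}).$$

*Proof.* Put $\bar\tau_j=(\tau_j-\mu_j)/s_k$ and $L=\sum_{j<k}E_\omega\bar\tau_j^4$. By (5), $L=O(k^{-\min(1,4\theta)+\varepsilon})$. By Cauchy–Schwarz, $\lambda_k^2\le L$. Let $f$ be the characteristic function of $\bar F_k$. The Fourier–Stieltjes transform of the approximation is $g(u)=e^{-u^2/2}(1+\lambda_k(iu)^3/6)$.

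For $|u|\le L^{-1/4}$ we have $u^2E_\omega\bar\tau_j^2\le1$, so each factor of $f(u)$ is within $1/2$ of $1$. Expanding the logarithms gives
$$f(u)=\exp\big(-u^2/2+\lambda_k(iu)^3/6+O(Lu^4)\big).$$
The cubic term is purely imaginary. Hence $|f(u)-g(u)|\le CL(u^4+u^6)e^{-u^2/2}$ in this range.

Next, put $p_j=P_\omega(\tau_j=1)P_\omega(\tau_j=3)=\omega_{j-1}\omega_j^2(1-\omega_j)$. Then $|E_\omega e^{iu\tau_j}|^2\le1-4p_j\sin^2u$, and $k^{-1}\sum_{j<k}p_j\to Ep_0>0$. So for large $k$ we have $|f(u)|\le e^{-cu^2}$ on $|u|\le s_k$.

Together these bounds give $\int_{-s_k}^{s_k}|f-g|\,du/|u|=O(L)$. Esseen's smoothing inequality [Fe, XVI.3] now bounds the supremum by $O(L+s_k^{-1})$. ∎

Define $k_n(x)=\lfloor b_n+xh_n\rfloor+1$ and
$$U_n(x)=\frac{S_{k_n(x)}-S_N}{\sigma\sqrt t}\,\mathbf 1_{\{|x|\le\log n\}},$$
with the convention $S_k=0$ for $k<0$. Put $w=\lfloor\sqrt n\log^2n\rfloor$. By the law of the iterated logarithm, almost surely for all large $n$ we have $|k_n(x)-N|\le w/2$ whenever $|x|\le\log n$.

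If $p>2$ and $r_p<1$, then (7) and (8) give, almost surely and uniformly in $|x|\le\log n$,
$$U_n(x)=\frac{\beta}{\sigma\sqrt t}\big(B(b_n+xh_n)-B(N)\big)+o(n^{1/p-1/2}),\tag{9}$$
and
$$\|U_n\|_\infty=O(n^{-1/4}\log^2n)+o(n^{1/p-1/2}).\tag{10}$$
Using (10) for the first bound below and (6) for the second,
$$\|U_n\|_\infty=O(n^{-\alpha+\varepsilon})\ \text{ a.s.},\qquad \|U_n\|_\infty=O_P(n^{-1/4}\log n).\tag{11}$$

**Lemma 5.** Let $G$ be a distribution function with $D=\|G-\Phi\|_\infty$ sufficiently small. Then
$$\inf_{a\in\mathbb R,\ b>-1}\ \sup_x|G(x)-\Phi(x+a+bx)|=[(G-\Phi)/\phi]_\phi+O(D^2).$$
The infimum may be restricted to $|a|+|b|\le CD$.

*Proof.* Both infima are at most $D$. In either of them, a pair $(a,b)$ with value at most $D$ satisfies $|a|+|b|\le CD$, as one sees by evaluating at $x=0$ and $x=1$. For such pairs, Taylor's formula gives
$$\Phi(x+a+bx)=\Phi(x)+\phi(x)(a+bx)+O(a^2+b^2)\tag{12}$$
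uniformly in $x$. ∎

**Proposition 6.**

(a) Almost surely, $D_n=\|U_n\|_\phi+O(n^{-2\alpha+\varepsilon})$ and $d_n=[U_n]_\phi+O(n^{-2\alpha+\varepsilon})$.

(b) Put $V_n(x)=U_n(x)-\frac12\eta_Nx+\frac16\lambda_N(x^2-1)$. Then $D_n=\|V_n\|_\phi+O_P(n^{-\chi+\varepsilon})$ and $d_n=[V_n]_\phi+O_P(n^{-\chi+\varepsilon})$.

*Proof.* As in [AP1], we first treat $X_n^*$. Put $G_n(x)=P_\omega(X_n^*\le b_n+xh_n)$. Let $|x|\le\log n$, $k=k_n(x)$ and $z=(m_k-n)/s_k$. By Lemma 4,
$$G_n(x)=P_\omega(T_k>n)=\Phi(z)+\frac{\lambda_k}6(z^2-1)\phi(z)+O(n^{-\chi+\varepsilon}).$$
From the definitions,
$$m_k-n=\sigma\sqrt t\,(x+U_n(x))+O(1),\qquad s_k^2=\sigma^2t\,(1+\eta_k)(1+O(w/n)).$$
By (3) and (5), $\eta_k^2+\lambda_k^2=O(n^{-\chi+\varepsilon})$. Put $\delta_n=\|U_n\|_\infty^2+n^{-\chi}$. Then
$$z=x+U_n(x)-\tfrac12\eta_kx+O(n^\varepsilon\delta_n).$$
Taylor's formula gives, almost surely and uniformly in $|x|\le\log n$,
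$$G_n(x)-\Phi(x)=\phi(x)\Big(U_n(x)-\frac{\eta_k}2x+\frac{\lambda_k}6(x^2-1)\Big)+O(n^\varepsilon\delta_n).\tag{13}$$
By (3), (5) and (11), it follows that
$$G_n-\Phi=\phi U_n+O(n^{-2\alpha+\varepsilon})\quad\text{a.s.}\tag{14}$$

By (2), both $E_\omega\tau_0^2$ and $(E_\omega\tau_0^3)^{2/3}$ are integrable. Hence
$$\sum_{|j-N|\le w}E_\omega\tau_j^2=O_P(w),\qquad \sum_{|j-N|\le w}E_\omega\tau_j^3=O_P(w^{3/2}).$$
Therefore $\max_{|k-N|\le w}(|\eta_k-\eta_N|+|\lambda_k-\lambda_N|)=O_P(w/n)$. With (11) and (13), this gives
$$G_n-\Phi=\phi V_n+O_P(n^{-\chi+\varepsilon}).\tag{15}$$

Both (14) and (15) extend uniformly to $x\in\mathbb R$. Indeed, $G_n$ is monotone, and $\Phi(-\log n)$ and $\phi(\log n)$ decay faster than any power of $n$.

They also show that $\|G_n-\Phi\|_\infty^2$ is $O(n^{-2\alpha+\varepsilon})$ a.s. and is $O_P(n^{-\chi+\varepsilon})$. Together with Lemma 5, this proves the proposition with $X_n^*$ in place of $X_n$.

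Finally, by (4), for large $n$ and all $y$,
$$P_\omega(X_n^*\le y)\le P_\omega(X_n\le y)\le P_\omega(X_n^*\le y+C\log n)+n^{-1/2}.$$
So the Kolmogorov distances of $X_n$ and $X_n^*$ to any normal law with standard deviation at least $h_n/2$ differ by $O(n^{-1/2}\log n)$. By Lemma 5, only such normal laws matter in the infimum. ∎

**Remark 7.** By (12), replacing $h_n$ by $vs_N$ cancels the term $-\frac12\eta_Nx$ in $V_n$. By (5) and (11), the error is then $O_P(n^{-\min(1/4,3\theta)+\varepsilon})$.

## 4. Proof of Theorem 1

The formula for the exponent follows from (a) and (b) when $\kappa\le4$, and from (c) when $\kappa>4$.

### Part (a)

We have $0<\frac12-\frac1p\le\alpha$ and $\frac12-\frac1p<\frac14$. The claim follows from (10) and Proposition 6(a).

### Part (b)

We show that deep traps force large atoms in the law of $X_n$.

Let $H=\sup_{j\ge0}\Pi_{1,j}$. We have $\Pi_{1,j}\to0$ a.s., while $E\Pi_{1,j}^p=r_p^j\ge1$. By dominated convergence, $EH^p=\infty$.

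Set $\nu_0=0$ and
$$\nu_{i+1}=\min\{j>\nu_i:\Pi_{\nu_i+1,j}\le\tfrac12\},\qquad H_i=\max_{\nu_i\le j<\nu_{i+1}}\Pi_{\nu_i+1,j}.$$
The pairs $(\nu_{i+1}-\nu_i,H_i)$ are i.i.d., and $P(\nu_1>j)\le2r_1^j$. Since $H\le\sum_i2^{-i}H_i$, we have $EH_0^p=\infty$. By the law of large numbers and the Borel–Cantelli lemmas, almost surely
$$\nu_i\sim iE\nu_1,\qquad \nu_{i+1}-\nu_i=O(\log i),\qquad \limsup_i i^{-1/p}H_i=\infty.\tag{16}$$

Put $k=\nu_i$ and $k'=\nu_{i+1}$. Starting from $k$, the probability of reaching $k'$ before returning to $k$ is
$$\omega_k\Big/\sum_{j=k}^{k'-1}\Pi_{k+1,j}\le 1/H_i .$$
So with $P_\omega$-probability at least $1/2$, the walk visits $k$ at least $H_i/2$ times during $[T_k,T_{k'}]$. By Chebyshev's inequality, with probability at least $7/9$ this time interval lies in
$$I=[m_k-3s_k,\ m_{k'}+3s_{k'}].$$
Both events occur with probability at least $1/4$. Hence $\sum_{n\in I}P_\omega(X_n=k)\ge H_i/8$.

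Since $\mu_0\in L^q$ for some $q>2$, we have $\max_{0\le j<k'}\mu_j=O(i^{1/q})$ a.s. Thus $I$ has length $O(\sqrt i)$, and its endpoints are of order $i$. So there is an $n\asymp i$ with $P_\omega(X_n=k)\ge cH_i/\sqrt i$.

Normal laws have no atoms, so $d_n\ge\frac12P_\omega(X_n=k)$. Now (16) proves (b).

### Part (c)

Here $\alpha=1/4$, and we use (7) with $p=4$. Put
$$f_n(x)=\frac{B(b_n+xh_n)-B(b_n)}{\sqrt{h_n\log n}}\,\mathbf 1_{\{|x|\le\log n\}}.$$
Note that $\beta\sqrt{h_n}/(\sigma\sqrt t)=An^{-1/4}$. So by (9), up to an error $o(n^{-1/4})$ in the norm $\|\cdot\|_\phi$,
$$U_n=\frac\beta{\sigma\sqrt t}\big(B(b_n)-B(N)\big)+An^{-1/4}\sqrt{\log n}\;f_n.\tag{17}$$
By (8), almost surely, for every $\delta>0$,
$$|f_n(x)|\le2(1+|x|)\ \text{ for large }n,\qquad \limsup_n\sup_{\substack{|x-y|\le\delta\\|x|,|y|\le\log n}}|f_n(x)-f_n(y)|\le\sqrt\delta.\tag{18}$$

**The constant for $D_n$.** Put $a(t)=v\beta\sqrt{2t\log\log t}$. By Proposition 6(a), (17) and (18), it suffices to prove that
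$$\limsup_n\frac{|B(b_n)-B(N)|}{\sqrt{a(t)\log t}}=1\quad\text{a.s.}\tag{19}$$
This is a law of Bahadur–Kiefer type; compare [DM].

By (7), $b_n-N=-v\beta B(N)+o(\sqrt n)$. The law of the iterated logarithm and (8) give the upper bound in (19).

For the lower bound, fix $\varepsilon\in(0,1/6)$. For integers $u$ and $1\le a\le u^{1/2+\varepsilon}$, consider the increments of $B$ over
$$[u+ja,\ u+(j+1)a],\qquad 0\le j\le u^{1/2-2\varepsilon}.$$
They are independent, and each exceeds $\sqrt{(1-6\varepsilon)a\log u}$ with probability $u^{-1/2+3\varepsilon+o(1)}$. The probability that none does is at most $\exp(-u^{\varepsilon+o(1)})$, which is summable over $(u,a)$. So almost surely, for all large $u$ and all such $a$, some integer $N\in[u,u+u^{1-\varepsilon}]$ satisfies
$$B(N+a)-B(N)\ge\sqrt{(1-6\varepsilon)a\log u}.$$

By the law of the iterated logarithm, there are infinitely many integers $u$ for which $a:=\lfloor-v\beta B(u)\rfloor$ lies in $[(1-\varepsilon)a(u),u^{1/2+\varepsilon}]$. Take the corresponding $N$. Since $v\le1$, we have $N=\lfloor nv\rfloor$ for some $n$.

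By (8), $B(N)-B(u)=o(\sqrt u)$, so $b_n=N+a+o(\sqrt u)$. By (8) again, $B(b_n)=B(N+a)+O(u^{1/4}\sqrt{\log u})$. This error is $o(\sqrt{a(t)\log t})$. Letting $\varepsilon\downarrow0$ proves (19).

**The constant for $d_n$.** The seminorm $[\cdot]_\phi$ ignores constants. By Proposition 6(a) and (17), we must therefore show that $\limsup[f_n]_\phi=c_*$.

For a triple $x<y<z$, write $y=\vartheta x+(1-\vartheta)z$ and put
$$\Delta f=f(y)-\vartheta f(x)-(1-\vartheta)f(z),\qquad \Lambda=\frac1{\phi(y)}+\frac\vartheta{\phi(x)}+\frac{1-\vartheta}{\phi(z)},$$
$$q=(\operatorname{Var}\Delta W)^{1/2}=\Big(\frac{(y-x)(z-y)}{z-x}\Big)^{1/2}.$$

*Step 1: $[f]_\phi=\sup|\Delta f|/\Lambda$, where the supremum is over triples.* We have $|\Delta f|\le\Lambda[f]_\phi$, because $\Delta$ vanishes on affine functions. Conversely, suppose $|\Delta f|\le c\Lambda$ for all triples. Then any three of the strips
$$\{(a,b):|f(x)-a-bx|\le c/\phi(x)\},\qquad x\in\mathbb R,$$
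intersect. Any two of them have compact intersection. By Helly's theorem they all have a common point, so $[f]_\phi\le c$.

*Step 2: $\sup q/\Lambda=c_*$.* Put $u=\sqrt{(y-x)(z-y)}$. Then $z-x\ge2u$, so $q\le\sqrt{u/2}$. Also $\vartheta x^2+(1-\vartheta)z^2=y^2+u^2$, so Jensen's inequality gives $\Lambda\ge\sqrt{2\pi}(1+e^{u^2/2})$. Both bounds are equalities for the triple $(-u,0,u)$.

*Step 3: for each fixed triple, $\limsup|\Delta f_n|=q$ a.s.* For $\delta>0$, put
$$u_j=(\delta j)^2,\qquad l_j=v\sigma\sqrt{u_j},\qquad g_j(x)=\frac{B(u_j+xl_j)}{\sqrt{l_j\log u_j}}.$$
The variable $\Delta g_j$ is centered normal with variance $\sim q^2/(2\log j)$. By Borel–Cantelli, $\limsup|\Delta g_j|\le q$. Equality holds when $\delta$ is large. Indeed, $u_{j+1}-u_j\sim2\delta\sqrt{u_j}$, so the $\Delta g_j$ then eventually involve disjoint time intervals and are independent.

If $|b_n-u_j|\le\delta'\sqrt t$, then (8) gives $|\Delta f_n-\Delta g_j|\le C\sqrt{\delta'}+o(1)$, with $C$ independent of $\delta$ and $\delta'$. For large $n$, the point $b_n$ is within $2\delta\sqrt t$ of some $u_j$. Letting $\delta\downarrow0$ gives the upper bound.

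Moreover $b_n\sim nv$, and $b_{n+1}-b_n=o(\sqrt n)$ because $\mu_k=o(\sqrt k)$. So each $u_j$ is within $o(\sqrt{u_j})$ of some $b_n$. Taking $\delta$ large gives the lower bound.

*Conclusion.* Steps 1–3 give $\limsup[f_n]_\phi\ge c_*$. By (18) and the Arzelà–Ascoli theorem, every subsequence of $(f_n)$ has a further subsequence that converges in $\|\cdot\|_\phi$ to a continuous function $f$. By Step 3, $|\Delta f|\le q$ for all rational triples, and hence for all triples. By Steps 1 and 2, $[f]_\phi\le c_*$. ∎

## 5. Proof of Theorem 3

Assume (K). We cut the environment into independent blocks. When the mean crossing time $M$ of a block is large, its variance and third cumulant are close to $M^2$ and $2M^3$, as for an exponential variable. This picture of traps is familiar from the case $\kappa<2$; see [PZ].

### The tail of a block

Let $M$ be the quenched mean of $T_\ell$ when $\omega_0$ is replaced by $1$. Then
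$$M=\ell+2Q,\qquad Q=\sum_{0\le k<\ell}Z_k,\qquad Z_0=0,\quad Z_k=\rho_k(1+Z_{k-1}).$$
The variable $Z_k$ has the law of $R_k=\sum_{j=1}^k\Pi_{1,j}$, and $R_k\uparrow R$. In particular, $\|M\|_p\le C_p\ell$ for $1\le p<\kappa$.

The first-passage decomposition in the next proof is modelled on [KKS].

**Lemma 8.** Fix $K>5$. As $\ell\to\infty$, we have $P(M>x)\sim c_1\ell x^{-\kappa}$ uniformly for $\ell^5\le x\le\ell^K$.

*Proof.* It suffices to show that $P(Q>x)\sim C_0c_0\ell x^{-\kappa}$ uniformly for $\ell^4\le x\le\ell^K$.

Let $\nu=\min\{k:Z_k>\sqrt x\}$. By (1),
$$P(\nu\le\ell)\le C\ell x^{-\kappa/2}\to0,\qquad E[(1+Z_k)^\kappa;\,Z_k\le\sqrt x]\le C\log x.\tag{20}$$

Put $\psi(z)=(1+z)^\kappa-z^\kappa$. Since $r_\kappa=1$, the process $Z_k^\kappa-\sum_{j<k}\psi(Z_j)$ is a martingale. The variables $\psi(Z_k)$ are uniformly integrable, and their means increase to $c_0$. So for integers $L<\ell$ with $L\sim\ell$, optional stopping gives
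$$EZ_{\nu\wedge L}^\kappa=\sum_{k<L}E[\psi(Z_k);\,\nu>k]\sim c_0\ell .$$
By (20), the event $\{\nu>L\}$ contributes $O(\log x)=o(\ell)$ to the left side. Hence $E[Z_\nu^\kappa;\,\nu\le L]\sim c_0\ell$. By (20) and (K), we also have
$$E[Z_\nu^\kappa;\ \nu\le\ell,\ Z_\nu>x^{3/4}]\le C\ell\log x\;E[\rho_0^\kappa;\ \rho_0>x^{1/4}/2]=o(\ell).$$

Let $R'_j$ and $R'$ be defined like $R_j$ and $R$, using $\rho_{\nu+1},\rho_{\nu+2},\dots$. Condition on the environment up to $\nu$. Use (1) when $Z_\nu\le x^{3/4}$, and the bound $P(1+R>y)\le Cy^{-\kappa}$ otherwise. For each fixed $a>0$ this gives
$$P(\nu\le L,\ Z_\nu R'>ax)\sim P(\nu\le L,\ Z_\nu(1+R')>ax)\sim C_0c_0\ell(ax)^{-\kappa}.\tag{21}$$

If $\nu\ge\ell$, then $Q\le\ell\sqrt x\le x^{3/4}$. If $\nu<\ell$, then
$$Q=\sum_{k<\nu}Z_k+Z_\nu(1+R'_{\ell-1-\nu})+Q',\qquad Q'=\sum_{\nu<i\le k<\ell}\Pi_{i,k}.$$
The first term is at most $x^{3/4}$. Given the environment up to $\nu$, the variable $Q'$ is stochastically dominated by $Q$. So for $p\in(2\kappa/3,\kappa)$,
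$$P(\nu<\ell,\ Q'>\varepsilon x)\le C_\varepsilon\,\ell x^{-\kappa/2}(\ell/x)^p=o(\ell x^{-\kappa}).$$
The upper bound now follows from (21) with $L=\ell-1$ and $a\uparrow1$.

For the lower bound, take $L=\ell-1-\lceil\sqrt\ell\,\rceil$ and $a=1$ in (21). On $\{\nu\le L\}$ we have $1+R'_{\ell-1-\nu}\ge R'$, except on an event of probability at most $Cr_1^{\sqrt\ell}=o(x^{-\kappa})$. ∎

### Stable limits for the cumulants

Put $q=4$ when treating $s_n^2$, and $q=3$ when treating $\gamma_n$. In both cases $\kappa<q$. Let
$$a_n=n^{1/\kappa},\qquad \ell=\lfloor n^\delta\rfloor,\qquad J=\lfloor n/\ell\rfloor,$$
where $\delta>0$ is so small that $n\ell^{5q}=o(a_n^q)$. Choose $p\in(2,\kappa)$ so close to $\kappa$ that $J^{1/p}=o(a_n)$.

For $0\le i<J$, consider the crossing time from $i\ell$ to $(i+1)\ell$ with $\omega_{i\ell}$ replaced by $1$. Let $M_i,\tilde s_i^2,\tilde\gamma_i$ be its first three quenched cumulants. These triples are i.i.d.

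*Step 1: reduction to the blocks.* Let $\tau_k^{(r)}$ be the crossing time from $k$ to $k+1$ with $\omega_{k-r}$ replaced by $1$. Erasing excursions to the left of $k-r$ gives a coupling with $\tau_k^{(r)}\le\tau_k$. By the gambler's ruin formula,
$$\pi:=P_\omega(\tau_k^{(r)}\ne\tau_k)\le\Pi_{k-r,k}.$$
By Cauchy–Schwarz, for $j=2,3$ the $j$th quenched cumulants of $\tau_k$ and $\tau_k^{(r)}$ differ by at most $C(E_\omega\tau_k^6)^{j/6}\pi^{1/2}$. Since $\pi\le1$ and $E\pi\le r_1^r$, Hölder's inequality and (2) give
$$E\big|\operatorname{cum}_j(\tau_k)-\operatorname{cum}_j(\tau_k^{(r)})\big|^{p/j}\le Ce^{-cr}.\tag{22}$$

For the third cumulant we have $p/3<1$. Subadditivity, (2) and (22) give $E|\gamma_n-\sum_i\tilde\gamma_i|^{p/3}\le C(J+\ell)$. Hence
$$\gamma_n=\sum_i\tilde\gamma_i+o_P(a_n^3).\tag{23}$$

For the variance we have $1<p/2<2$. Define $\hat s_i^2$ like $\tilde s_i^2$, but with the reflection placed at $(i-1)\ell$. By (22),
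$$E\Big|s_n^2-\sum_i\hat s_i^2\Big|\le C\ell+Cne^{-c\ell}.$$
The variables $\hat s_i^2-\tilde s_i^2$ are $1$-dependent, and by (22) they are bounded in $L^{p/2}$ uniformly in $\ell$. Apply the von Bahr–Esseen inequality separately to even and odd $i$. It shows that their centered sum is $O_P(J^{2/p})$. Hence
$$s_n^2-\sigma^2n=\sum_i(\tilde s_i^2-E\tilde s_i^2)+o_P(a_n^2).\tag{24}$$

*Step 2: comparison with powers of $M_i$.* With $\omega_0$ replaced by $1$, put
$$\Psi_k(u)=1/E_\omega e^{-uT_k}=\sum_{j\ge0}e_{j,k}u^j\qquad\text{for }u\text{ near }0 .$$
Then $\Psi_0=1$ and $\Psi_1=e^u$. Conditioning on the first step from $k\ge1$ gives
$$\Psi_{k+1}-\Psi_k=\rho_k(\Psi_k-\Psi_{k-1})+(1+\rho_k)(e^u-1)\Psi_k .$$
The variable $\rho_k$ is independent of $(\Psi_{k-1},\Psi_k)$. Therefore
$$\|e_{j,k+1}-e_{j,k}\|_2\le\sqrt{r_2}\,\|e_{j,k}-e_{j,k-1}\|_2+2\sum_{i<j}\|e_{i,k}\|_2 .$$
Since $r_2<1$ and $e_{0,k}=1$, induction on $j$ gives $\|e_{j,k}\|_2\le C_jk^j$ for $k\ge1$.

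Expanding $\log\Psi_\ell$ gives
$$M_0=e_{1,\ell},\qquad \tilde s_0^2=M_0^2-2e_{2,\ell},\qquad \tilde\gamma_0=2M_0^3-6M_0e_{2,\ell}+6e_{3,\ell}.$$
So $\operatorname{Var}(\tilde s_0^2-M_0^2)\le C\ell^4$ and $E|\tilde\gamma_0-2M_0^3|\le C\ell^3$. By the choice of $\delta$, (24) and (23) become
$$s_n^2-\sigma^2n=\sum_i(M_i^2-EM_i^2)+o_P(a_n^2),\qquad \gamma_n=2\sum_iM_i^3+o_P(a_n^3).\tag{25}$$

*Step 3: passage to the limit.* Apply Lemma 8 with $K$ large. It gives $JP(M>ya_n)\to c_1y^{-\kappa}$ for each $y>0$. So the point process $\{M_i/a_n\}$ converges in law to $\{\zeta_i\}$ on $(0,\infty]$.

Integrating the tail estimate gives, for fixed $\varepsilon$ and $y$,
$$Ja_n^{-q}E[M^q;\,M\le\varepsilon a_n]\le C\varepsilon^{q-\kappa}+o(1),\qquad Ja_n^{-2}E[M^2;\,M>ya_n]\le Cy^{2-\kappa}+o(1).$$
In the first bound, values $M\le\ell^5$ contribute at most $n\ell^{5q}a_n^{-q}=o(1)$. In the second, values $M>\ell^K$ are handled by $E[M^2;M>\ell^K]\le C\ell^{p-K(p-2)}=O(1/n)$, which holds for large $K$.

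The first bound shows that the terms with $M_i\le\varepsilon a_n$ in (25) are negligible as $n\to\infty$ and then $\varepsilon\downarrow0$. This holds in $L^2$ for the centered sum of squares, and in $L^1$ for the sum of cubes. The second bound shows that the centering constants of the remaining squares converge. Therefore
$$a_n^{-2}(s_n^2-\sigma^2n)\Rightarrow Y_2,\qquad a_n^{-3}\gamma_n\Rightarrow Y_3 .$$
Equivalently,
$$n^{2\theta}\eta_n\Rightarrow Y_2/\sigma^2\quad(\kappa<4),\qquad n^{3\theta}\lambda_n\Rightarrow Y_3/\sigma^3\quad(\kappa<3).\tag{26}$$

### The distances

We have $\|1-x^2\|_\phi=1/\sqrt{2\pi}$ and $\|x\|_\phi=1/\sqrt{2\pi e}$. Also $F_n(x)=\bar F_n(x(1+\eta_n)^{-1/2})$. So Lemma 4 and (12) give
$$\|\bar F_n-\Phi\|_\infty=\frac{|\lambda_n|}{6\sqrt{2\pi}}+O(n^{-\chi+\varepsilon}),\qquad \|F_n-\Phi\|_\infty=\frac{|\eta_n|}{\sqrt{8\pi e}}+O(|\lambda_n|+n^{-\chi+\varepsilon}).$$
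The first remainder is $o(n^{-3\theta})$ when $\kappa<3$. The second is $o(n^{-2\theta})$ when $\kappa<4$. Now (26) completes the proof. ∎

## 6. Proof of Theorem 2

For a finite-dimensional space $\mathcal P$ of polynomials, write $\operatorname{dist}(f,\mathcal P)=\inf_{g\in\mathcal P}\|f-g\|_\phi$.

**Lemma 9.** For every $\kappa>2$ and every such $\mathcal P$,
$$n^{1/4}\operatorname{dist}(U_n,\mathcal P)\Rightarrow A\operatorname{dist}(W(\cdot+\xi),\mathcal P).$$
The limit is a.s. positive and finite.

*Proof.* Put
$$\xi_n=\frac{b_n-N}{h_n},\qquad W_n(y)=\frac{S_{N+\lfloor yh_n\rfloor+1}-S_N}{\beta\sqrt{h_n}}\quad(|y|\le w/h_n).$$
For large $n$ and $|x|\le\log n$, we have $n^{1/4}U_n(x)=AW_n(x+\xi_n)$. By Donsker's theorem for $S$ and stationarity, $\xi_n\Rightarrow\xi$, and $W_n\Rightarrow W$ uniformly on compact sets.

These limits are jointly independent. Indeed, $\xi_n=-S_{N-w}/(\sigma\sqrt t)+o_P(1)$ by (6), and $S_{N-w}$ depends only on $(\omega_x)_{x<N-w}$. On the other hand, restart the recursion for $\mu_k$ from the value $1$ at $N-w$. This changes $\mu_k$ by at most $Cr_1^{k-N+w}$ in $L^1$. So on compact sets, $W_n$ is within $o_P(1)$ of a function of $(\omega_x)_{x>N-w}$.

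Hence $W_n(\cdot+\xi_n)\Rightarrow W(\cdot+\xi)$ uniformly on compact sets. Summing (6) over dyadic ranges of $|y|$ gives
$$E\sup_{|y|\le w/h_n}\frac{|W_n(y)|}{1+|y|}\le C .$$
So $n^{1/4}\sup_{|x|>K}\phi(x)|U_n(x)|\to0$ in probability as $n\to\infty$ and then $K\to\infty$. Since $\operatorname{dist}(\cdot,\mathcal P)$ is $1$-Lipschitz for $\|\cdot\|_\phi$, the convergence follows.

The limit is finite because $W$ grows at most linearly. It is positive because $\mathcal P$ is closed and $W$ is a.s. not a polynomial. ∎

We now apply Proposition 6(b). In each case below, $\chi$ is strictly larger than the exponent in question, so the remainder is negligible. Note that
$$[V_n]_\phi=[U_n+\lambda_Nx^2/6]_\phi .$$

**(a)** If $\kappa>12/5$, then $\lambda_N=o(n^{-1/4})$ by (5). So $d_n=[U_n]_\phi+o_P(n^{-1/4})$. Apply Lemma 9 with $\mathcal P$ the affine functions. The limit has the law of $A[W]_\phi$, because $W(\cdot+\xi)-W(\xi)$ has the law of $W$.

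If $\kappa>8/3$, then also $\eta_N=o(n^{-1/4})$ by (3). So $D_n=\|U_n\|_\phi+o_P(n^{-1/4})$. Apply Lemma 9 with $\mathcal P=\{0\}$.

**(b)** If $\kappa<8/3$, then $2\theta<1/4$. By (5) and (11),
$$D_n=|\eta_N|/\sqrt{8\pi e}+o_P(n^{-2\theta}).$$
If $\kappa<12/5$, then $3\theta<1/4$. By (11),
$$d_n=|\lambda_N|\,[x^2]_\phi/6+o_P(n^{-3\theta}).$$
In both cases (26) gives the claim.

**(c)** Tightness from above follows from Lemma 9 and (26). For the lower bound, both $\|V_n\|_\phi$ and $[V_n]_\phi$ are at least the distance from $U_n$ to the polynomials of degree at most two. By Lemma 9, $n^{1/4}$ times this distance converges in law to a positive limit. ∎
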